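# Linear Superposition of Multi-Phase Waves: A Golden-Ratio Solution of the KdV Equation and Its Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract:** We extend the superposition of elliptic waves found by Khare and Saxena to waves with several phases. Two genus-two waves, whose wave numbers are in the golden ratio, add up to an exact solution of the KdV equation once their frequencies are multiplied by $(5\pm3\sqrt5)/2$. The sum is not a travelling wave and has no period in $x$. It persists in every equation of the KdV hierarchy of order seven or more. We then classify the superpositions of any number of nondegenerate finite-gap waves, of any genus, with arbitrary coefficients and frequencies. For KdV, the sum is either a cnoidal wave or this golden pair. For MKdV, it is either a travelling wave or a telescoping sum.

**Introduction:** Khare and Saxena [1] observed that many nonlinear equations with $\mathrm{dn}$, $\mathrm{cn}$ or $\mathrm{dn}^2$ solutions also have the solutions $\mathrm{dn}\pm\sqrt m\,\mathrm{cn}$ or $\mathrm{dn}^2\pm\sqrt m\,\mathrm{cn}\,\mathrm{dn}$, at a different velocity or frequency. Further examples are in [2], and sums of $p$ shifted waves were found earlier in [3]. The sums of [3] were shown in [4] to be ordinary one-phase waves, rewritten by a Landen transformation. The two combinations above are of the same kind, since

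$$\mathrm{dn}(x,m)+\sqrt m\,\mathrm{cn}(x,m)=(1+\sqrt m)\,\mathrm{dn}\Big(\tfrac{1+\sqrt m}{2}x,\tfrac{4\sqrt m}{(1+\sqrt m)^2}\Big),$$

and $\mathrm{dn}^2\pm\sqrt m\,\mathrm{cn}\,\mathrm{dn}=\frac12[(\mathrm{dn}\pm\sqrt m\,\mathrm{cn})^2+1-m]$.

Two other kinds of sum are known. Sums of KdV solutions solve a different equation, the $(2+1)$-dimensional BKP equation [5]. Sums of Weierstrass functions with interacting, non-uniformly moving poles solve KdV, but remain elliptic in $x$ [6].

Here we ask whether superposition in the sense of [1], where each wave keeps its shape and only its frequencies change, can produce anything beyond one phase. We first construct such a superposition for KdV and its hierarchy, then show that it is the only one, and finally treat MKdV. The curves we use, their dihedral covers and their multiplication by the golden ratio are due to Tautz, Top and Verberkmoes [7]. Solutions that stay on an abelian subvariety of a Jacobian were studied by Krichever and Shiota [8]. To our knowledge, their splitting into a sum of two KdV waves and the classification are new.

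## Multi-Phase Waves

We write the KdV equation as

$$u_t+u_{xxx}-6uu_x=0. \tag{1}$$

Let $y^2=R(\lambda)$, where $R$ is monic of degree $2g+1$, has distinct roots and has no $\lambda^{2g}$ term. On the Jacobian $J=\mathbb C^g/\Lambda$ we use the coordinates

$$z_k=\sum_j\int_\infty^{P_j}\frac{\lambda^{g-k}d\lambda}{2y},\qquad P_j=(\lambda_j,y_j).$$

Let $W_k$ be the set of sums of $k$ points, with $W_0=\{0\}$ and $W_k$ empty for $k<0$. The Kleinian function $\sigma$ vanishes simply on $\Theta=W_{g-1}$. Put $\wp_{1k}=-\partial_1\partial_k\log\sigma$, $\wp=\wp_{11}$ and $U=(1,0,\dots,0)$. We use three standard facts [9–11].

**(F1)** For $z\in W_{g-k}\setminus W_{g-k-1}$, the function $\sigma(z+xU)$ has a zero of order exactly $k(k+1)/2$ at $x=0$. We call this the *order* at $z$. The divisor $\Theta$ is smooth outside $W_{g-3}$.

**(F2)** Give $z_k$ the weight $2k-1$. Then $\sigma$ is a Schur polynomial of weight $g(g+1)/2$, plus terms whose weight is larger by at least four. For $g=2$ we normalize $\sigma=z_1^3-3z_2+\cdots$. In every genus $\wp(xU)=g(g+1)/(2x^2)+O(x^2)$.

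**(F3)** Outside $\Theta$ one has $F(\lambda):=\prod_{j=1}^g(\lambda-\lambda_j)=\lambda^g-\sum_k\wp_{1k}\lambda^{g-k}$. For $g=2$, $\partial_1\wp=2(y_1-y_2)/(\lambda_1-\lambda_2)$. The function $2\wp(x+\delta_1,-4t+\delta_2,\delta_3,\dots)$ solves (1).

Substituting a Laurent series into (1) shows that near a simple branch $x=\xi(t)$ of its polar set, any meromorphic solution has the form

$$u=\frac{2}{(x-\xi)^2}+u_0(t)+O\big((x-\xi)^2\big). \tag{2}$$

## The Golden Superposition as an Exact Solution

**KdV Equation:** Put

$$\varphi=\frac{1+\sqrt5}{2},\qquad \gamma_\pm=\frac{5\pm3\sqrt5}{2}=\pm\sqrt5\,\varphi^{\pm2},\qquad \varepsilon=\mathrm{diag}(\varphi,-1/\varphi).$$

Consider the genus-two curve

$$C:\ y^2=T(\lambda)+s,\qquad T(\lambda)=\lambda^5-5\rho\lambda^3+5\rho^2\lambda,\qquad s^2\ne4\rho^5. \tag{3}$$

By (F3) and the scaling symmetry of (1), two of its solutions are

$$u_1=2\wp(x+\delta_1,\,-4t+\delta_2),\qquad u_2=2\varphi^2\wp(\varphi x+\varphi\delta_1,\,-4\varphi^3t-\delta_2/\varphi).$$

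**Theorem 1.** *For all such $\rho,s$ and all $\delta_1,\delta_2$, the superposition*

$$u(x,t)=u_1(x,\gamma_+t)+u_2(x,\gamma_-t) \tag{4}$$

*is an exact solution of (1). Moreover, $\varepsilon$ is an automorphism of $J$.*

*Proof.* Periods and $\wp$ depend holomorphically on $(\rho,s)$, so we may assume $\rho\ne0$. By scaling we take $\rho=1$. Then $T(w+w^{-1})=w^5+w^{-5}$. Let $\Gamma$ be the smooth genus-three curve $\nu^2=(\mu^2-4)(T(\mu)-s)$, and put $a=2\sin(\pi/5)$, $b=2\sin(2\pi/5)=\varphi a$. We shall prove that

$$\wp(z)+\varphi^2\wp(\varepsilon z)=b^2\wp_\Gamma(bz_1,az_2,0). \tag{5}$$

At $z=(x+\delta_1,-4\gamma_+t+\delta_2)$, twice the left side is (4). Since $a\gamma_+=b^3$, twice the right side is a rescaled solution of the form (F3). So (5) implies that (4) solves (1).

*Two maps from $C$ to $J_\Gamma$.* The curve $\eta^2=w^5+w^{-5}-s$ is a double cover of $C$ and of $\Gamma$, through

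$$(\lambda,y)=(-w-w^{-1},\,i\eta),\qquad P(w,\eta)=\big(w+w^{-1},\,(w-w^{-1})\eta\big).$$

For $\zeta=e^{i\alpha}$ with $\alpha=2\pi/5$ or $4\pi/5$, set

$$P_+=P(\zeta w,\eta),\qquad P_-=P(\zeta^{-1}w,-\eta).$$

The substitution $w\to w^{-1}$ exchanges these two points. Hence $h=P_++P_--2\infty$ is a map $C\to J_\Gamma$, with $h(\infty)=0$.

The form $d\mu/2\nu$ pulls back to $\pm dw/(2w\eta)$ at $P_\pm$. Therefore

$$h^*dz_1=-2\sin2\alpha\,\frac{\lambda\,d\lambda}{2y},\qquad h^*dz_2=2\sin\alpha\,\frac{d\lambda}{2y},\qquad h^*dz_3=0.$$

So $h$ extends to a homomorphism $J\to J_\Gamma$. For $\alpha=4\pi/5$ it is $Mz=(bz_1,az_2,0)$, and for $\alpha=2\pi/5$ it is $-M\varepsilon^{-1}$. Both have the same image, an abelian surface $A$.

*Both homomorphisms are isomorphisms onto $A$.* At a finite point of $C$, the points $P_\pm=(\mu_\pm,\nu_\pm)$ are finite and satisfy

$$\mu_++\mu_-=-(\zeta+\zeta^{-1})\lambda,\qquad \frac{\nu_+-\nu_-}{\mu_+-\mu_-}=\frac{\zeta+\zeta^{-1}}{\zeta-\zeta^{-1}}\,\eta .$$

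The equality $\mu_+=\mu_-$ occurs only for $w=\pm1$, and then $\nu_+=\nu_-=w(\zeta-\zeta^{-1})\eta\ne0$. Thus $P_++P_-$ is never a fibre of $\mu$, so it is the only effective divisor in its class. It also determines $(\lambda,y)$.

Hence $h$ is injective. It is an immersion by the formulas for $h^*dz_k$, so $h(C)$ is smooth. The preimage of $h(C)$ under the isogeny $J\to A$ is then smooth too. This preimage is the union of the translates of $\Theta$ by the kernel. Distinct translates meet, so the kernel is trivial. It follows that $\varepsilon\Lambda=\Lambda$.

*The poles on $A$.* The map $f(\mu,\nu)=(T(\mu),\nu T'(\mu)/5)$ sends $\Gamma$ to the elliptic curve $Y^2=(X^2-4)(X-s)$, and $f^*(dX/2Y)=5\,d\mu/2\nu$. The induced homomorphism on $J_\Gamma$ therefore vanishes on $A$. So a point $P+P'-2\infty$ of $A\cap\Theta_\Gamma$ satisfies $f(P)=-f(P')$. Now

$$f(P(w,\eta))=\big(w^5+w^{-5},\,(w^5-w^{-5})\eta\big).$$

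With finitely many exceptions, it follows that $P=P(w,\eta)$ and $P'=P(w',-\eta)$ with $w'^5=w^5$. The choice $w'=w$ gives the origin. The other choices give points of the two curves $h(C)$. Since $A\cap\Theta_\Gamma$ has no isolated points,

$$M^{-1}(\Theta_\Gamma)=\Theta\cup\varepsilon^{-1}\Theta .$$

The two curves on the right are distinct, by (F2). Their generic points correspond to two finite points $P_\pm$, and so lie outside $W_1(\Gamma)$. By (F1), both sides of (5) have there the principal part $(z_1-\xi)^{-2}$.

The difference of the two sides is thus holomorphic on $J$ outside a finite set, and hence constant. On $z_2=0$ both sides equal $6/z_1^2+O(z_1^2)$, by (F2). The constant is zero. ∎

We add four comments on this solution.

1. **It is not a rewritten periodic wave.** The vector $U$ is an eigenvector of $\varepsilon$ with a real irrational eigenvalue. So no nonzero multiple of $U$ lies in $\Lambda$, and $U$ is not tangent to an elliptic curve in $J$. The solution (4) has no period in $x$. For $\rho\neq0$ it is a three-gap solution, and what is new is its decomposition (5).

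2. **A degenerate form can be checked by hand.** Let $X=x+16t+\delta$, $Y=\varphi x+4\varphi^3t+\delta'$, and
$$\tau_1=\sin(X+Y)-\varphi^3\sin(Y-X),\qquad \tau_2=\sin Y-\varphi^3\sin(2X-Y).$$
These are proportional to the Wronskians of $(\sin X,\sin Y)$ and of $(\sin X,\sin(Y-X))$. Their product is given by
$$-2\tau_1\tau_2=\cos(X+2Y)-\varphi^3\cos3X+5\varphi^3\cos X-\varphi^6\cos(3X-2Y).$$
This is proportional to the Wronskian of $\sin2X$, $\sin Y$ and $\sin(Y-X)$, each of which solves $\psi_t=-4\psi_{xxx}$. Hence $-2\partial_x^2\log\tau_1-2\partial_x^2\log\tau_2$ solves (1). For $\delta=2i$, $\delta'=3i$ it is smooth and bounded on the real $(x,t)$ plane.

3. **There are bounded PT-symmetric solutions on smooth curves.** Take $\rho=1$ and let $s\downarrow-2$. The roots $E_1<\dots<E_5$ of $R=T+s$ merge in two pairs, and $\Lambda$ has a basis of two real and two imaginary vectors. The torus $\mathbb R^2/\mathrm{Im}\,\Lambda$ has area
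$$\int_{E_2}^{E_3}\!\int_{E_4}^{E_5}\frac{(\lambda'-\lambda)\,d\lambda'\,d\lambda}{\sqrt{|R(\lambda)R(\lambda')|}},$$
which tends to infinity by Fatou's lemma. Since $dz_1=\lambda\,dz_2$ on $\Theta$, the set $\mathrm{Im}\,\Theta$ has area at most $\frac12\int_{\mathbb C}|\mathrm{Im}\,\lambda|\,|R|^{-1}d^2\lambda$, which stays bounded. The map $\varepsilon$ preserves area. So for $s$ near $-2$ there is an imaginary vector $\delta$ such that the compact torus $\delta+\mathbb R^2$ misses both $\Theta$ and $\varepsilon^{-1}\Theta$. Then (4) is smooth and bounded, and $\overline{u(-x,-t)}=u(x,t)$.

4. **The two summands are never both real and bounded.** A real bounded wave has its phase point on the component $\mathcal K$ of $J(\mathbb R)$ with one $P_j$ on each finite oval [10]. This is not the identity component. If both summands were of this kind, then $\varepsilon\mathcal K=\mathcal K$. But $\varepsilon-1=\varepsilon^{-1}$ is invertible, so $\varepsilon$ fixes no nonzero element of the group of components.

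**KdV Hierarchy:** Define $G=1+\sum_{j\ge1} G_j[u]\lambda^{-j}$ by

$$(u+\lambda)G^2-\tfrac12GG_{xx}+\tfrac14G_x^2=\lambda .$$

The general equation of order $2n+1$ in the hierarchy is $u_t=\sum_{j=0}^n\beta_j\,\partial_xG_{j+1}$, with $\beta_n\ne0$.

**Corollary.** *If $n\ge3$ and $\rho\ne0$, this equation has the solutions $2\wp(z)+2\varphi^2\wp(\varepsilon z)+\kappa$, with $z=\delta+xU+tV$, for suitable constants $\kappa$ and $V$ and every $\delta$.*

*Proof.* Rescale $\Gamma$ so that the factors $b$ in (5) disappear, and write its equation as $\nu^2=R(\mu)$. For $u=2\wp_\Gamma+\kappa$ one has [10]

$$G=\lambda^{1/2}F(\lambda+\kappa)\,R(\lambda+\kappa)^{-1/2}.$$

Since $\partial_x\wp_{1k}=\frac12\partial_ku$, the equation is a constant vector field on $J_\Gamma$. Its third component is

$$-\tfrac12\sum_j\beta_j\,[\lambda^{-j-1}]\ \lambda^{1/2}R(\lambda+\kappa)^{-1/2}.$$

This is a polynomial in $\kappa$ of degree $n-2$, with leading coefficient $-\frac12\beta_n\binom{-7/2}{n-2}$. When $\kappa$ is a root, the flow preserves $z_3=0$, and (5) applies. ∎

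## Classification of the Superposed Solutions

**KdV Equation:** We now let each wave have its own curve, its own genus and an arbitrary frequency vector $V_j$:

$$u_j=2\wp_j(z^j+xU+tV_j).$$

We call the wave *nondegenerate* if the plane $z^j+xU+tV_j$ is Zariski dense in $J_j$, so that all of its phases are present. This always holds in genus one, and it holds in genus two whenever $V_j$ is not parallel to $U$. In any genus it holds for simple Jacobians, and for real waves with rationally independent wave numbers.

**Theorem 2.** *Let $N\ge2$, and let $u_1,\dots,u_N$ be nondegenerate waves such that $1,u_1,\dots,u_N$ are linearly independent. Suppose that $u=\alpha_0+\sum_{j=1}^N\alpha_ju_j$ solves (1), with $\alpha_1,\dots,\alpha_N\ne0$. Then one of the following holds.*

*(i) All the $u_j$ have genus one, a common velocity and commensurable period lattices, and $u$ is again a cnoidal wave.*

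*(ii) $N=2$, $\alpha_1=\alpha_2=1$, and $u$ is the solution (4), up to a Galilean boost.*

The proof studies how the pole sets of the summands can cross. General facts on abelian varieties are taken from [12].

**Pole Divisors:** Let $B$ be the Zariski closure of the $(x,t)$ plane in $\prod J_j$. It is a translate of an abelian subvariety, and it maps onto each $J_j$. The sum $u$ extends to a meromorphic function on $B$, which satisfies (1) for the constant vector fields $\partial_x,\partial_t$.

Let $\pi:B\to J$ be one of the projections, possibly followed by a translation. We call an irreducible component $D$ of $\pi^{-1}(\Theta)$ a *wave divisor* of genus $g$. Put $S=\pi^{-1}(W_{g-2})$, and let $K$ be the identity component of the kernel of the linear part of $\pi$. We need three properties.

- For $k\ge1$, the set $\pi^{-1}(W_k)$ is irreducible. Indeed, the $k$-th symmetric power of the curve is surjective on $H_1(J,\mathbb Z)$, so its fibre product with $B$ is a connected manifold. For $g=1$, $D$ is a coset of $K$.
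- No nonzero translation of $J$ preserves $W_k$ for $0\le k<g$. So $K$ is the connected stabilizer of $D$ and of each component of $S$. Its codimension is $g$.
- The class of $D$ is a constant semipositive $(1,1)$-form $\theta$ of rank $g$. A product of two such forms vanishes only if they are proportional and of rank one. So two wave divisors meet, unless both have genus one and the same $K$.

At a generic point of $S$, the local equation of $D$ on the $(x,t)$ plane has the initial form $x^3+ct$, where $x$ has weight 1 and $t$ has weight 3. For $g=2$, (F2) shows that $c$ is the same at all points of $S$.

**Proposition.** *Let a meromorphic function $f$ on $B$ solve (1), and let all its polar components be wave divisors. Then its polar set is one of the following:*

*(a) a union of genus-one divisors with the same $K$;*

*(b) a single divisor of genus at least two;*

*(c) two genus-two divisors with the same $K$ and with $c=30\pm18\sqrt5$, which meet only where both have order three.*

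*Proof. Step 1: the local form.* Take a generic point of a codimension-two subvariety $Z$ of the polar set. By (F1), each polar component through this point has order one or three. Its initial form is accordingly $x$ or $x^3+ct$.

Let $\tau$ be the product of the local equations, and $\tau_0$ the product of the initial forms. By (2), the function $f+2\partial_x^2\log\tau$ is holomorphic. Hence $\delta^2f(\delta x,\delta^3t)$ tends to $-2\partial_x^2\log\tau_0$ as $\delta\to0$, and this limit solves (1).

By (2) again, $\tau_0$ has no repeated factor. So the factor $x$ occurs at most once, and the numbers $c$ are nonzero and distinct.

A rational solution of this form has $k(k+1)/2$ poles for some integer $k$ [6]. Its value at $t=0$ is then $k(k+1)/x^2$, and this determines its Taylor series in $t$. It is therefore the Adler–Moser solution [13]

$$\tau_0=(3t)^{k(k+1)/6}\,Q_k\big(x/(3t)^{1/3}\big),$$

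where $Q_k$ is the Yablonskii–Vorob'ev polynomial. For $k=2$ and $k=3$ this reads

$$x^3+12t,\qquad x^6+60x^3t-720t^2=\prod_\pm\big(x^3+(30\pm18\sqrt5)t\big). \tag{6}$$

If two components contain $Z$, then $k\ge3$, and at least two components have order three.

*Step 2: components of order three along a common $Z$ have genus two.* Let $D,D'$ be two such components. Then $Z$ is a component of both $S$ and $S'$, so $K=K'$ and $g=g'$. Pass to $B/K$, where $\theta$ and $\theta'$ are positive definite.

Suppose $g\ge3$. Then $S=S'=Z$, and Poincaré's formula gives $\theta^2=\theta'^2=2[Z]$. The eigenvalues $h_i>0$ of $\theta'$ relative to $\theta$ thus satisfy $h_ih_l=1$ for $i\ne l$. They all equal 1, so the effective cycle $D\cdot D'$ has class $2[Z]$.

On the other hand, $Z$ contains no $x$-line, by (F1), so it is generically transversal to $\partial_x$. Both local equations vanish to third order in that direction. Hence $D\cdot D'$ contains $Z$ with multiplicity at least three, a contradiction.

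*Step 3: the ratio $c'/c$ is real.* On the surface $B/K$ the curves $D,D'$ are smooth, and $x,t$ are linear coordinates because $c\ne0$. Let $\sigma'$ be the sigma function of $D'$. For a constant vector $v$ and a constant holomorphic 1-form $\omega$, put

$$\Psi(v,\omega)=\sum_{D\cap D'}\mathrm{Res}_D\,(\partial_v\log\sigma')\,\omega .$$

This is the classical Morikawa–Matsusaka endomorphism [12]. To compute it, choose a real quadratic function $\psi$ such that $|\sigma'|^2e^{-\psi}$ is periodic. Then $\theta'=\frac{i}{2\pi}\partial\bar\partial\psi$. Stokes' theorem for $(\partial_v\log\sigma'-\partial_v\psi)\,\omega$ gives

$$\Psi(v,\omega)=\int_D\omega\wedge\iota_v\theta'=\int_{B/K}\theta\wedge\omega\wedge\iota_v\theta'.$$

Diagonalizing $\theta$ and $\theta'$ together shows that the eigenvalues of $\Psi$ are real.

Now take $v=\partial_x$. By Step 1 there are three kinds of intersection point, with the following residues.

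| Orders of $D,D'$ | On $D$ | $\omega=dx$ | $\omega=dt$ |
|---|---|---|---|
| $3,3$ | $t\sim-x^3/c$, $\ \sigma'\sim(1-c'/c)x^3$, $\ \partial_x\sigma'\sim3x^2$ | $3c/(c-c')$ | $0$ |
| $3,1$ | $t=O(x^3)$, $\ \sigma'\sim x$, $\ \partial_x\sigma'\sim1$ | $1$ | $0$ |
| $1,3$ | $x=O(t)$, $\ \sigma'\sim c't$, $\ \partial_x\sigma'=O(t)$ | $0$ | $0$ |

So $\partial_x$ is an eigenvector of $\Psi$. Its eigenvalue is $3nc/(c-c')+n'$, with integers $n\ge1$ and $n'\ge0$. Hence $c'/c$ is real.

*Step 4: $k=3$ at every crossing.* Roffelsen [14] proved that $Q_k$ has exactly $\lfloor(k+1)/2\rfloor$ real roots. For $k\ge3$ one of them is nonzero, so one of the numbers $c$ is real. By Step 3 they are all real.

Each of the $\lfloor k(k+1)/6\rfloor$ cubic factors then gives a real root of $Q_k$. For $k\ge4$ this exceeds $\lfloor(k+1)/2\rfloor$. Thus $k=3$.

By (6), any two polar components that meet have genus two and carry the two different values $c=30\pm18\sqrt5$. A component of genus at least two meets all the others. This leaves only (a), (b) and (c). ∎

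**Proof of Theorem 2:** Two summands of genus at least two cannot have the same divisor, since their difference would have no poles and would be constant. So each of them gives its own polar component of $u$, and $\alpha_j=1$ by (2). The genus-one summands with a given $K$ have a nonconstant sum, so they too give a polar component.

In case (a), all summands are therefore functions on one elliptic curve $B/K$. Then $u$ is a travelling wave, and integrating (1) twice shows that it is cnoidal. Case (b) is excluded by $N\ge2$.

In case (c) we have $N=2$. Since $B\subset J_1\times J_2$, the common $K$ is trivial, and $\pi_1,\pi_2$ are isogenies. Put the origin at a point of $D_1\cap D_2$. Then $S_j=\ker\pi_j$, and so $D_1\cap D_2=\{0\}$. From now on $\sigma$, $\wp$ and $R$ refer to the second curve.

Both $u$ and $u_1$ have the expansion (2) along $D_1$. Comparing the linear terms gives

$$\partial_1\wp=0\quad\text{on }D_1 . \tag{7}$$

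Consider the functions $p=\lambda_1+\lambda_2=\wp$ and $q=\lambda_1\lambda_2=-\wp_{12}$ on $D_1$. Their only pole is at $0$, where $x$ is a local parameter and $t\sim-x^3/c_1$. By (F2),

$$p\sim\frac{3x(x^3-2c_2t)}{(x^3+c_2t)^2},\qquad q=O(x^{-4}).$$

Since $c_2/c_1$ is irrational, $p$ has a pole of order exactly two. The smooth curve $D_1$ has genus at least two, so it is hyperelliptic with a Weierstrass point at $0$. A function on it whose only pole is at $0$, of order at most four, is a quadratic polynomial in $p$. This applies to $q$.

Write $R=\lambda^5+r_2\lambda^3+r_3\lambda^2+r_4\lambda+r_5$. By (F3) and (7), on $D_1$ we have

$$0=\tfrac12(y_1+y_2)\,\partial_1\wp=\frac{R(\lambda_1)-R(\lambda_2)}{\lambda_1-\lambda_2}=q^2-(3p^2+r_2)q+p^4+r_2p^2+r_3p+r_4 .$$

The discriminant of this quadratic in $q$ is

$$5p^4+2r_2p^2-4r_3p+r_2^2-4r_4 ,$$

and it must be the square of a polynomial in $p$. This forces $r_3=0$ and $r_4=r_2^2/5$. So the second curve is of the form (3).

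It remains to identify $u_1$. By (F2), the entire function $\sigma^3\partial_1\wp$ has the initial form $-6(z_1^6+21z_1^3z_2+9z_2^2)$. Its zero set therefore has at most two branches at $0$. Applying (7) to each polar curve of the solution (4) shows that these branches are $\varepsilon^{-1}\Theta$ and $\varepsilon\Theta$.

By irreducibility, $D_1=\pi_2^{-1}(\varepsilon^{\mp1}\Theta)$ for one choice of sign. Then $u_1-2\varphi^{\pm2}\wp(\varepsilon^{\pm1}z)$ has no poles on $B$ and is constant. For the lower sign, rescale the curve and exchange the summands.

Thus, as a function on $B$, the sum $u$ equals $2\wp(z)+2\varphi^2\wp(\varepsilon z)$ plus a constant, which a Galilean boost removes. This function is not invariant under any constant vector field, so (1) determines its frequencies. They are those of (4). ∎

**MKdV Equation:** The finite-gap waves of

$$v_t+v_{xxx}-6v^2v_x=0 \tag{8}$$

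are logarithmic derivatives of Baker–Akhiezer functions. They have the form

$$v=\partial_x\log\frac{\sigma(z+e)}{\sigma(z)}+\text{const},\qquad z=z^0+xU+tV,\qquad e\in W_1\setminus\{0\}. \tag{9}$$

For $g=1$ these include $i\,\mathrm{dn}$ and $i\sqrt m\,\mathrm{cn}$. Again we allow arbitrary frequencies.

**Theorem 3.** *Suppose that a nonconstant linear combination $v$ of nondegenerate waves (9) and a constant solves (8). Then either $v$ is a travelling wave, or the sum telescopes: all its pole divisors but two cancel, and $v$ is a single wave (9) with $g\ge2$. If there are two summands, and they are linearly independent modulo constants, only the first case occurs.*

*Proof.* Work on $B$ as before. By (8), along each polar component $v$ has residue $\pm1$ and no constant term. The Miura transforms $f_\pm=v^2\pm v_x$ solve (1), and the poles of $f_\pm$ are the components of residue $\mp1$. So the Proposition applies to both.

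Each summand has opposite residues on divisors that are translates of each other. Hence the polar sets of $f_+$ and $f_-$ consist of equally many translates of the same divisors, and they are of the same type.

If $v$ has residue $n$ on an $x$-line, then $f_\pm\sim n(n\mp1)/x^2$. The total orders of the two polar sets at that point are therefore

$$n(n-1)/2\quad\text{and}\quad n(n+1)/2. \tag{10}$$

In case (a), $v$ is a function on an elliptic curve $B/K$, and so it is a travelling wave.

In case (c), the polar set of $f_+$ has order 6 at a crossing. By (10), that of $f_-$ has order 3 or 10 there. Order 10 is not available. Order 3 requires $c=12$, by (6), whereas $c=30\pm18\sqrt5$. So (c) does not occur.

In case (b), comparison of poles gives (9) with some $e\ne0$. By (10), $\sigma(z+e)$ vanishes wherever $\sigma(z)$ has order three. Thus $W_{g-2}+e\subset\Theta$, and Weil's lemma on the translates of $W_k$ contained in $\Theta$ gives $e\in W_1$.

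Finally, suppose that (b) occurs with two independent summands. They must share exactly one divisor. That divisor determines the Jacobian and, by (F1), the set $W_1=-W_1$. So $e=e_1-e_2$ with $e,e_1,e_2\in W_1\setminus\{0\}$. This is a linear equivalence $P+P'\sim P''+\infty$ with three finite points, which is impossible for $g\ge2$. ∎

**Conclusion.** Linear superposition with changed frequencies extends beyond elliptic waves. For KdV and nondegenerate finite-gap waves it does so in exactly one family, the pair (4), whose two time factors come from the factorization (6). For MKdV, a sum of two independent waves is always a travelling wave, as $\mathrm{dn}\pm\sqrt m\,\mathrm{cn}$ is.

The bounded examples of the new superposition that we found are complex. By Theorem 2 and comment 4, this cannot be avoided by a choice of real bounded summands: if those are nondegenerate and independent, they can only add up to a cnoidal wave. We have not treated degenerate waves, non-uniform motion of the phases, or the NLS and lattice models of [1]. The stability of the solutions in comment 3 is also open.
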